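\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\bx}{{\mathbf x}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf SHARP AMPLITUDE BOUNDS FOR KADOMTSEV-PETVIASHVILI II WAVES WITH RADIATION OF ARBITRARY SIZE}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 10pt
{\bf ABSTRACT}

\begin{enumerate}
\item[]{\small We solve the maximal amplitude problem for real KPII solutions with bounded, decaying continuous scattering data of any size, with or without line solitons. When the modulus of the data is prescribed, the highest crest and the deepest trough come from two explicit choices of phase. As applications, troughs obey a nonlinear Riemann-Lebesgue inequality with the constant of the linear theory, and data supported in a disc of radius $r$ give the optimal bounds $-2r^2\le u\le 6r^2$.}
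\end{enumerate}

\tableofcontents

\section{Introduction}\label{S:intro}

The Kadomtsev-Petviashvili II (KPII) equation
\begin{equation}\label{E:KP}
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0
\end{equation}
describes long, weakly two-dimensional waves on shallow water \cite{KP70}. For the linearized equation the modulus of the Fourier transform is conserved, and
\begin{equation}\label{E:RL}
|u(x,y,t)|\le \frac1{(2\pi)^2}\iint|\widehat u|\,d\xi\,d\eta,
\end{equation}
with equality at a point where all Fourier modes are in phase. For \eqref{E:KP} the modulus of the scattering data is conserved. The {\bf maximal amplitude problem} asks how high and how deep a wave with prescribed modulus can become.

In one space dimension much is known. For the KdV equation, pointwise bounds follow from trace formulas \cite{DT79,GS96}. Bertola and Tovbis \cite{BT17} found the maximal amplitude of finite-gap solutions of the nonlinear Schr\"odinger equation, and Wright \cite{Wr26a,Wr26b} has recently treated the modified KdV and sine-Gordon equations. For KPII, Miles \cite{Mi77} discovered the fourfold amplification of two resonant solitons, and the peaks of soliton interactions were studied in \cite{BMOT09,CK09,CLM10}. These KPII results rest on explicit formulas and allow no radiation. In the presence of radiation, the estimates of \cite{W87} require small data. The large-data pointwise bound of \cite{NRT20}, for the related Davey-Stewartson II transform, has a constant depending on the size of the data. To our knowledge, no sharp amplitude bound for KPII solutions with continuous spectrum has been available.

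Our first result says that the lower half of \eqref{E:RL} survives unchanged.

\begin{theorem}\label{T:trough}
Let $u=u[s,A]$ be the KPII solution with admissible continuous scattering data $s$ and soliton data $A$. Then, for all $(x,y,t)\in\RR^3$,
\begin{equation}\label{E:trough}
u(x,y,t)\ge-\frac4\pi\iint_\CC|\lambda_I|\,|s(\lambda)|\,d^2\lambda .
\end{equation}
The constant $4/\pi$ cannot be decreased.
\end{theorem}

Here $\lambda=\lambda_R+i\lambda_I$, and $d^2\lambda$ is Lebesgue measure. In the variables $\xi=2\lambda_I$, $\eta=4\lambda_R\lambda_I$, the right hand side of \eqref{E:trough} is $-(2\pi)^{-2}\iint 2\pi|s|\,d\xi\,d\eta$, and $2\pi|s|$ reduces to $|\widehat u|$ in the linear limit. No upper bound of this form can hold, since $s=0$ gives the solitons.

We now define $u[s,A]$. A function $f$ is {\bf symmetric} if $f(\overline\lambda)=\overline{f(\lambda)}$. Put $\langle\lambda\rangle=1+|\lambda|$. A measurable symmetric function $s$ is {\bf admissible} if
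\begin{equation}\label{E:adm}
|s(\lambda)|\le C_k(1+|\lambda_I|\langle\lambda\rangle)^{-k},\qquad k=0,1,2,\dots.
\end{equation}
This expresses rapid decay in $(\xi,\eta)$, and no smallness is assumed. With $\bx=(x,y,t)$ and $\theta(\lambda)=\lambda x+\lambda^2y+\lambda^3t$, the eigenfunction $\psi=e^\theta m$ and the potential $u_s$ are given by
\begin{gather}
m=1+\mathcal C\big(se^{\overline\theta-\theta}\,\overline m\big),\qquad
\mathcal Cf(\lambda)=\frac1\pi\iint\frac{f(\mu)}{\lambda-\mu}\,d^2\mu,\label{E:CIE}\\
u_s=-\frac2\pi\iint\partial_x\big(se^{\overline\theta-\theta}\,\overline m\big)\,d^2\lambda.\label{E:us}
\end{gather}
This is the inverse scattering representation of decaying solutions \cite{ABF83,W87,GN88}. For the direct problem with large real data, see \cite{Gr97}.

{\bf Soliton data} consist of real numbers $\kappa_1<\dots<\kappa_M$ and a real $N\times M$ matrix $A=(a_{kj})$ of rank $N$ whose maximal minors $\Delta_I$ are nonnegative \cite{CK09,KW13}. An index set $I$ with $\Delta_I>0$ is a {\bf basis}. We assume, as usual, that each index belongs to some basis and is missing from some basis. Following \cite{P00,BPPP01}, the solitons are superimposed on $u_s$ by
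\begin{equation}\label{E:dress}
u[s,A]=u_s+2\partial_x^2\ln\tau,\qquad \tau=\Wr(f_1,\dots,f_N),\qquad f_k=\sum_ja_{kj}\psi(\kappa_j),
\end{equation}
where Wronskians are taken in $x$. The case $N=M=0$, in which $u[s,A]=u_s$, is allowed. The {\bf soliton spectrum} $E(A)$ is the union of those intervals $[\kappa_j,\kappa_{j+1}]$ for which $|I\cap\{1,\dots,j\}|$ takes more than one value as $I$ runs over the bases.

To describe the extremal waves, let $\rho\ge0$ be admissible. Let $E$ be a union of $n\ge0$ intervals $[\alpha_c,\beta_c]$, with $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$. Set
\begin{equation}\label{E:ext}
R(\lambda)=\prod_{c=1}^n(\lambda-\alpha_c)(\lambda-\beta_c),\qquad
s_+=-i\sgn(\lambda_I)\,\rho\,\frac R{|R|},\qquad s_-=i\sgn(\lambda_I)\,\rho .
\end{equation}
Let $A_+$ be the soliton data on the $2n$ endpoints for which
\begin{equation}\label{E:Aplus}
f_c=\frac{\psi(\alpha_c)}{\sqrt{|R'(\alpha_c)|}}+\frac{\psi(\beta_c)}{\sqrt{|R'(\beta_c)|}},\qquad 1\le c\le n.
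\end{equation}
Define $u_+(\rho,E)=u[s_+,A_+](0)$ and $u_-(\rho)=u_{s_-}(0)$. Theorem \ref{T:trough} is derived from the following solution of the maximal amplitude problem.

\begin{theorem}\label{T:main}
{\rm(i)} If $|s|\le\rho$ and $E(A)\subset E$, then
\begin{equation}\label{E:main}
u_-(\rho)\le u[s,A](\bx)\le u_+(\rho,E)\qquad\textit{for all }\bx\in\RR^3.
\end{equation}
{\rm(ii)} Fix $\rho$ and $A$. Let $s$ range over the data with $|s|=\rho$, and let $\Lambda$ range over the positive diagonal matrices. Then
\[
\inf_{s,\Lambda}u[s,A\Lambda](0)=u_-(\rho),\qquad \sup_{s,\Lambda}u[s,A\Lambda](0)=u_+(\rho,E(A)).
\]
If $N=0$, both are attained.
\end{theorem}

In particular, $u_+$ increases with $\rho$ and $E$, and $u_-$ decreases with $\rho$. In contrast with the linear theory, they do not grow without bound when $\rho$ is multiplied by a large constant and has bounded support.

\begin{theorem}\label{T:disc}
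Suppose that the support of $s$ and all the $\kappa_j$ lie in a closed disc of radius $r$ with real centre. Then, whatever the size of $s$,
\[
-2r^2\le u[s,A]\le 6r^2 .
\]
Both constants are optimal, already for $N=0$.
\end{theorem}

All three theorems concern the solutions \eqref{E:dress}. Perturbations of line solitons whose continuous data are unbounded at the $\kappa_j$ are not covered.

The main idea is to pass from the eigenfunction to its logarithmic $x$-derivative $Z$. The $\dbar$-equation then turns into the inequality $|\dbar Z|\le2|s|\im Z$ on the upper half plane. This inequality does not see the phase of $s$, and it is convex in $Z$. Nonnegativity of the minors of $A$ adds further convex constraints on the real axis, and $u$ is a linear functional of $Z$. We solve the resulting linear program by exhibiting the dual optimizer, which is the square of an extremal eigenfunction. This use of a square follows Garabedian's treatment of analytic capacity \cite{Ga49}.

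For Theorem \ref{T:trough} we also use the expansion of a $\tau$-function as the partition function of a Coulomb gas \cite{LS00}, and the expression of Wronskians as shifted $\tau$-functions, familiar from Sato theory \cite{D91}. Both are derived below in the form needed.

Section \ref{S:prelim} collects facts on \eqref{E:CIE} and on Darboux transformations. Section \ref{S:Z} contains the constraints on $Z$ and the duality identity. Theorems \ref{T:main}, \ref{T:trough} and \ref{T:disc} are proved in Sections \ref{S:ext}, \ref{S:trough} and \ref{S:disc}, respectively.

\section{Notation, definitions, and preliminaries}\label{S:prelim}

The open upper half plane is denoted by $\HH$. Admissible data are called {\bf compact} if their support is a compact subset of $\CC\setminus\RR$. We say that $s_k\to s$ {\bf dominatedly} if $s_k\to s$ almost everywhere and \eqref{E:adm} holds with constants independent of $k$. The {\bf truncations} of $s$ to $\{|\lambda|\le k,\ |\lambda_I|\ge1/k\}$ are compact and converge dominatedly to $s$.

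\begin{lemma}\label{L:C}
Let $\omega(\mu)=(1+|\mu_I|\langle\mu\rangle)^{-2}$. Then $\iint\omega\langle\mu\rangle^{-1/2}d^2\mu<\infty$, and for $L\ge1$,
\[
\iint\frac{\omega(\mu)}{|\lambda-\mu|}d^2\mu\le C\langle\lambda\rangle^{-1/2},\qquad
\sup_\lambda\iint_{|\mu|>L}\frac{\omega(\mu)}{|\lambda-\mu|}d^2\mu\le CL^{-1/2}.
\]
\end{lemma}

\begin{proof}
On $\Omega_j=\{2^j\le\langle\mu\rangle<2^{j+1}\}$ we have $\omega\le(1+2^j|\mu_I|)^{-2}$, so $\iint_{\Omega_j}\omega\le C$. The inequality $|\lambda-\mu|\ge|\lambda_R-\mu_R|^{3/4}|\lambda_I-\mu_I|^{1/4}$ gives
\[
\iint_{\Omega_j}\frac{\omega(\mu)}{|\lambda-\mu|}d^2\mu\le C2^{j/4}2^{-3j/4}=C2^{-j/2}.
\]
The same integral is at most $C/\langle\lambda\rangle$ when $\langle\lambda\rangle\ge2^{j+3}$. Summing over $j$ proves the lemma.
\end{proof}

The next proposition is a form of Vekua's theory \cite{V62}.

\begin{proposition}\label{P:inv}
Let $s$ be admissible.
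\begin{itemize}
\item[(a)] A continuous solution of $\dbar f=se^{\overline\theta-\theta}\overline f$ which tends to $0$ at infinity is zero.
\item[(b)] Equation \eqref{E:CIE} has a unique bounded solution $m$. It is symmetric and has no zeros. On $\RR$ we have $m\ge c>0$, where $c$ depends only on $C_2$.
\item[(c)] The function $m$ is smooth in $x$, and \eqref{E:us} converges absolutely. If $s_k\to s$ dominatedly, then $u_{s_k}$ and all the $\partial_x^jm_k$ converge to $u_s$ and $\partial_x^jm$, locally uniformly in $\bx$ and uniformly in $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
For a continuous solution $f$, put $h=\mathcal C(se^{\overline\theta-\theta}\overline f/f)$, where the quotient is taken to be $0$ at the zeros of $f$. By Lemma \ref{L:C}, $h$ is bounded and tends to $0$ at infinity. The function $fe^{-h}$ is entire, so Liouville's theorem gives (a).

On a bounded set, $\mathcal C$ is compact from $L^4$ to the continuous functions vanishing at infinity. By Lemma \ref{L:C}, the real-linear operator $Tf=\mathcal C(se^{\overline\theta-\theta}\overline f)$ is therefore compact on bounded continuous functions. By (a), $1-T$ is injective, hence invertible. The argument for (a) gives $m=e^h$. Uniqueness shows that $m$ is symmetric. Then $h$ is symmetric too, and so it is real on $\RR$. This proves (b).

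By Lemma \ref{L:C} and H\"older's inequality, $T$ depends continuously on $\bx$ in operator norm. In the same way it depends continuously on $s$ under dominated convergence, uniformly in $\bx$. The same is true of its $x$-derivatives, because these only multiply $s$ by powers of $-2i\lambda_I$. Finally, $|m_x|\le C\langle\lambda\rangle^{-1/2}$ by Lemma \ref{L:C}, so the integrand of \eqref{E:us} is bounded by $C\omega\langle\lambda\rangle^{-1/2}$. This proves (c).
\end{proof}

Thus $\dbar\psi=s\overline\psi$. If $\mathcal D$ is a differential operator in $x$ whose coefficients are real and independent of $\lambda$, then $\mathcal D\psi$ solves the same equation. If $s$ has bounded support, then $m=1+m_1/\lambda+\cdots$ is holomorphic near infinity and $u_s=-2\partial_xm_1$. For $\mathcal D=\partial_x^N-(\tau_x/\tau)\partial_x^{N-1}+\cdots$ it follows that
\begin{equation}\label{E:asymp}
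\frac{\partial_x\mathcal D\psi}{\mathcal D\psi}=\lambda-\frac{u_s+2\partial_x^2\ln\tau}{2\lambda}+O(\lambda^{-2}).
\end{equation}

For an index set $I$, put
\[
P_I(\lambda)=\prod_{i\in I}(\lambda-\kappa_i),\qquad s_I=s\,\overline{P_I}/P_I,\qquad \tau_I=\Wr(\psi(\kappa_i):i\in I),
\]
with the indices in increasing order. Let $\psi_I$ be the eigenfunction of $s_I$. Note that $|s_I|=|s|$.

\begin{lemma}\label{L:darboux}
Let $s$ be compact. Then $\tau_I>0$ and
\begin{equation}\label{E:crum}
\Wr\big(\psi(\kappa_i):i\in I,\ \psi(\lambda)\big)=\tau_IP_I(\lambda)\psi_I(\lambda).
\end{equation}
Moreover, $z=\psi_x/\psi$ is strictly increasing on $\RR$, and $\im z>0$ on $\HH$.
\end{lemma}

\begin{proof}
Let $\kappa$ be real. The function $f=\psi_x-z(\kappa)\psi$ solves $\dbar f=s\overline f$, is holomorphic near $\kappa$, and vanishes at $\kappa$. Hence $f/(\lambda-\kappa)$ solves the $\dbar$-equation with data $s(\overline\lambda-\kappa)/(\lambda-\kappa)$, and it is asymptotic to $e^\theta$ at infinity. By Proposition \ref{P:inv}(a), it is the eigenfunction $\psi^\kappa$ of these data:
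\begin{equation}\label{E:one}
\psi_x-z(\kappa)\psi=(\lambda-\kappa)\psi^\kappa .
\end{equation}
Applying \eqref{E:one} successively at the points $\kappa_i$, $i\in I$, we obtain a monic operator of order $|I|$ which takes $\psi$ to $P_I\psi_I$. This operator annihilates each $\psi(\kappa_i)$, which gives \eqref{E:crum}. For $j>\max I$ we get
\begin{equation}\label{E:taupos}
\tau_{I\cup\{j\}}=\tau_IP_I(\kappa_j)\psi_I(\kappa_j),
\end{equation}
so $\tau_I>0$ by induction.

By \eqref{E:one}, $(z(\lambda)-z(\kappa))/(\lambda-\kappa)=\psi^\kappa/\psi$. This has no zeros and is positive on $\RR$. So $z$ is increasing on $\RR$, and it maps $\RR$ onto $\RR$ by \eqref{E:asymp}. For $\lambda\in\HH$ the value $z(\lambda)$ differs from every $z(\kappa)$, so it is not real. Since $z\sim\lambda$ at infinity and $\HH$ is connected, $\im z>0$ on $\HH$.
\end{proof}

By \eqref{E:taupos} and Proposition \ref{P:inv}(b), the lower bound for $\tau_I$ is uniform under truncation. So $\tau_I>0$ for every admissible $s$, and the Cauchy-Binet formula gives
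\begin{equation}\label{E:CB}
\tau=\sum_I\Delta_I\tau_I>0.
\end{equation}
Hence $u[s,A]$ is well defined, and it is the locally uniform limit of the solutions with truncated data. For compact data it is a smooth solution of \eqref{E:KP}, by the dressing method \cite{ZM85} and the Darboux covariance of the Lax pair \cite{MS91}. In general it is therefore a continuous solution in the sense of distributions. The equation itself is not used below.

Let $I$ and $J$ be disjoint, and let $\tau_I^J$ denote $\tau_I$ formed with $s_J$ in place of $s$. From \eqref{E:asymp} and \eqref{E:crum} we obtain
\begin{equation}\label{E:freeze}
u_{s_J}=u_s+2\partial_x^2\ln\tau_J,\qquad \tau_{J\cup I}=\tau_J\,\tau_I^J\prod_{i\in I}|P_J(\kappa_i)|.
\end{equation}
These identities extend to all admissible $s$ by truncation.

Finally, $u[s,A](\bx)=u[se^{\overline\theta-\theta},A\Lambda](0)$, where $\theta$ is evaluated at $\bx$ and $\Lambda=\mathrm{diag}(e^{\theta(\kappa_j)})$. This substitution changes neither $|s|$ nor $E(A)$. {\it It is therefore enough to prove the inequalities of Theorems \ref{T:trough}--\ref{T:disc} at $\bx=0$ and for compact data.} From now on, functions and their $x$-derivatives are evaluated at $\bx=0$.

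\section{Estimates for the logarithmic derivative}\label{S:Z}

\subsection{The strategy}

Throughout this section $s$ and $\rho$ are compact. We place all solutions with $|s|\le\rho$ and $E(A)\subset E$ in one convex set, and then optimize over that set.

\begin{definition}\label{D:class}
The class $\mathcal Z(\rho,E)$ consists of the symmetric functions $Z$ such that
\begin{itemize}
\item[(a)] on $\HH$ we have $Z\in W^{1,4}_{\rm loc}$, $\im Z>0$, and $|\dbar Z|\le2\rho\im Z$;
\item[(b)] $Z$ is meromorphic near $\RR$, its real poles lie in the interior of $E$, and $Z(\alpha_c)\le Z(\beta_c)$ for every $c$;
\item[(c)] $Z=\lambda-b(Z)/\lambda+O(\lambda^{-2})$ at infinity.
\end{itemize}
\end{definition}

Since $\im Z>0$ on $\HH$, each real pole is simple and has negative residue.

\subsection{The constraints}

Let $\Psi=\Wr(f_1,\dots,f_N,\psi)/\tau$ be the eigenfunction associated with $u[s,A]$.

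\begin{proposition}\label{P:class}
If $|s|\le\rho$ and $E(A)\subset E$, then $Z=\Psi_x/\Psi$ belongs to $\mathcal Z(\rho,E)$, and $u[s,A](0)=2b(Z)$.
\end{proposition}

\begin{proof}
Write $W_f(\lambda,\mu)=f(\lambda)f_x(\mu)-f_x(\lambda)f(\mu)$. Crum's identity \cite{Cr55} states that
\[
W_\Psi(\lambda,\mu)=\Wr(f_1,\dots,f_N,\psi(\lambda),\psi(\mu))/\tau .
\]
Expand the Wronskians by the Cauchy-Binet formula. Then apply \eqref{E:crum} and Crum's identity to each term. With $p_I=\Delta_I\tau_I/\tau\ge0$, this gives
\begin{equation}\label{E:mix}
\Psi=\sum_Ip_IP_I\psi_I,\qquad W_\Psi(\lambda,\mu)=\sum_Ip_IP_I(\lambda)P_I(\mu)W_{\psi_I}(\lambda,\mu).
\end{equation}

Let $\lambda\in\HH$. Since $W_f(\overline\lambda,\lambda)=2i\im(\overline ff_x)$ for symmetric $f$, Lemma \ref{L:darboux} and \eqref{E:mix} show that $\im(\overline\Psi\Psi_x)>0$. So $\Psi\ne0$ and $\im Z>0$ on $\HH$. Both $\Psi$ and $\Psi_x$ solve $\dbar f=s\overline f$, and hence
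\[
\dbar Z=-2is\,\frac{\overline\Psi}{\Psi}\,\im Z .
\]
This proves (a).

Let $a$ be a real point outside the interior of $E$. It is a limit of points $a'\notin E(A)$, and for such $a'$ the sign of $P_I(a')$ is the same for all bases $I$. So the numbers $P_I(a)$ are all nonnegative or all nonpositive. They do not all vanish, because no index lies in every basis. By \eqref{E:mix}, $\Psi(a)$ is nonzero and has their sign. Thus $a$ is not a pole of $Z$.

Now take $\lambda=\alpha_c$ and $\mu=\beta_c$ in \eqref{E:mix}. By Lemma \ref{L:darboux}, $W_{\psi_I}(\alpha_c,\beta_c)>0$. Therefore
\[
Z(\beta_c)-Z(\alpha_c)=\frac{W_\Psi(\alpha_c,\beta_c)}{\Psi(\alpha_c)\Psi(\beta_c)}\ge0 .
\]
This proves (b). Property (c) and the value of $b(Z)$ follow from \eqref{E:asymp}.
\end{proof}

\subsection{The duality identity}

Let $\Psi_+$ be the eigenfunction of the data $(s_+,A_+)$, and let $\Psi_-$ be that of $s_-$ with no solitons. Put
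\[
R_+=R,\quad R_-=1,\quad \phi_\pm=\Psi_\pm^2/R_\pm,\quad b_+=\tfrac12u_+(\rho,E),\quad b_-=\tfrac12u_-(\rho).
\]

\begin{proposition}\label{P:dual}
Let $Z\in\mathcal Z(\rho',E)$, where $\rho'$ is compact. Then
\begin{equation}\label{E:dual}
b_\pm-b(Z)=\Sigma_\pm+\frac2\pi\iint_\HH\Big[\re(\phi_\pm\dbar Z)\pm2\rho|\phi_\pm|\im Z\Big]d^2\lambda,
\end{equation}
where $\Sigma_+\ge0$ and $\Sigma_-\le0$. If $Z$ has no real poles, then $\Sigma_-=0$.
\end{proposition}

\begin{proof}
Consider the symmetric function
\[
G=Z\phi_\pm-\frac{\Psi_\pm\,\partial_x\Psi_\pm}{R_\pm}=\Big(Z-\frac{\partial_x\Psi_\pm}{\Psi_\pm}\Big)\phi_\pm .
\]
Since $\phi_\pm\to1$ at infinity, \eqref{E:asymp} gives $G=(b_\pm-b(Z))/\lambda+O(\lambda^{-2})$. By Stokes' theorem and symmetry,
\[
b_\pm-b(Z)=\Sigma_\pm+\frac2\pi\iint_\HH\re\dbar G\,d^2\lambda,
\]
where $\Sigma_\pm$ is the sum of the residues of $G$ on $\RR$. The phases in \eqref{E:ext} were chosen so that, on $\HH$,
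\[
\dbar\phi_\pm=\mp2i\rho|\phi_\pm|,\qquad
\dbar\,\frac{\Psi_\pm\partial_x\Psi_\pm}{R_\pm}=\mp2i\rho\,\frac{\re(\overline{\Psi_\pm}\,\partial_x\Psi_\pm)}{|R_\pm|}.
\]
The last expression is purely imaginary. So $\re\dbar G$ is the integrand of \eqref{E:dual}.

It remains to examine the residues. A real pole $w$ of $Z$ contributes $\phi_\pm(w)\res_wZ$. We have $\res_wZ<0$ and $\phi_-(w)>0$. Also $\phi_+(w)\le0$, because $R<0$ in the interior of $E$. These contributions have the stated signs, and in the case of $\Sigma_-$ there are no others.

For $\Sigma_+$ we must also consider the zeros of $R$. The operator taking $\psi$ to $\Psi_+$ annihilates the functions \eqref{E:Aplus}. Hence
\[
\frac{\Psi_+(\alpha_c)}{\sqrt{|R'(\alpha_c)|}}=-\frac{\Psi_+(\beta_c)}{\sqrt{|R'(\beta_c)|}}
\]
identically in $x$. Moreover, $R'(\alpha_c)<0<R'(\beta_c)$. Therefore the residues of $\Psi_+\partial_x\Psi_+/R$ at $\alpha_c$ and $\beta_c$ cancel, while those of $Z\phi_+$ add up to
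\[
\frac{\Psi_+(\beta_c)^2}{R'(\beta_c)}\big(Z(\beta_c)-Z(\alpha_c)\big)\ge0 .\qedhere
\]
\end{proof}

\section{The extremal solutions}\label{S:ext}

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(i)}]
Suppose first that $\rho$ is compact, and let $Z$ be as in Proposition \ref{P:class}. Then $|\phi_\pm\dbar Z|\le2\rho|\phi_\pm|\im Z$. So the integrand of \eqref{E:dual} is nonnegative for the upper sign and nonpositive for the lower sign. Hence $b_-\le b(Z)\le b_+$, which is \eqref{E:main} at $\bx=0$.

In general, truncate $s$ and $\rho$. The truncations of $s_\pm$ are the extremal data of the truncated $\rho$, so all three terms of \eqref{E:main} converge.
\end{proof}

For part (ii) we degenerate $A$ by scaling its columns. Let $E=E(A)$. Write $\alpha_c=\kappa_{i_c}$ and $\beta_c=\kappa_{j_c}$, and put $B_c=\{i_c,\dots,j_c\}$.

\begin{lemma}\label{L:cube}
There are a set $J$, containing no $i_c$ or $j_c$, and positive numbers $\delta_{i_c},\delta_{j_c}$ with the following property. If $I$ contains exactly one of $i_c,j_c$ for each $c$, and no other index, then $J\cup I$ is a basis. Its minor is $\Delta_{J\cup I}=\delta\prod_{i\in I}\delta_i$, with $\delta>0$ independent of $I$.
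\end{lemma}

\begin{proof}
An index with $\kappa_j\notin E$ would lie in all bases or in none, so the sets $B_c$ partition $\{1,\dots,M\}$. All bases have the same number of elements in $B_c$. Hence row operations make $A$ block diagonal, with blocks $B_c$, and its minors factor accordingly.

The connected components of the matroid of a matrix with nonnegative maximal minors form a non-crossing partition \cite{ARW16}. Let $l$ be the largest element of the component containing $i_c$. By the non-crossing property, $\{1,\dots,l\}$ is a union of components, so all bases have the same number of elements in it. By the definition of $E(A)$, this forces $l=j_c$.

Thus some circuit contains both $i_c$ and $j_c$. Remove $j_c$ from it and extend the result to a basis $J_c\cup\{i_c\}$ of the block, with $i_c\notin J_c$. Then $J_c\cup\{j_c\}$ is a basis of the block as well. Take $J=\bigcup_cJ_c$, and let $\delta_{i_c},\delta_{j_c}$ be the absolute values of these two minors of the block.
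\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(ii)}]
Take $J$ from Lemma \ref{L:cube}, and let $s=s_+P_J/\overline{P_J}$, so that $s_J=s_+$. Define $\Lambda_\epsilon$ to have the entry $1/\epsilon$ at the indices in $J$, the entry
\[
\big(\delta_i\,|P_J(\kappa_i)|\,|R'(\kappa_i)|^{1/2}\big)^{-1}
\]
at $i\in\{i_c,j_c\}$, and the entry $\epsilon$ elsewhere. Multiply \eqref{E:CB} for $A\Lambda_\epsilon$ by $\epsilon^{|J|}$ and let $\epsilon\to0$. Only the bases $J\cup I$ of Lemma \ref{L:cube} survive. By \eqref{E:freeze}, the limit is
\[
\delta\,\tau_J\sum_I\tau_I^J\prod_{i\in I}|R'(\kappa_i)|^{-1/2},
\]
and the $x$-derivatives converge too. The sum is the $\tau$-function of $(s_+,A_+)$. Using \eqref{E:freeze} once more, we get $u[s,A\Lambda_\epsilon](0)\to u_+(\rho,E)$.

For the infimum, take any basis $J$ and $s=s_-P_J/\overline{P_J}$. Multiply the columns in $J$ by $1/\epsilon$. Only $J$ survives, and the limit is $u_{s_J}(0)=u_-(\rho)$.

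If $N=0$, the data $s_\pm$ themselves are extremal.
\end{proof}

\section{The trough estimate}\label{S:trough}

We shall differentiate $u_-(\gamma\rho)$ in $\gamma$. The following proposition bounds the derivative by its value at $\gamma=0$.

\begin{proposition}\label{P:wr}
Let $\rho$ be compact, and let $\psi$ be the eigenfunction of $s_-$. Then
\[
\im(\overline\psi\psi_x)(\lambda)\le\lambda_I,\qquad\lambda\in\HH .
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be bounded with bounded support, not necessarily symmetric. For a polynomial $\ell$, consider the complex-linear equation
\begin{equation}\label{E:F}
F_\ell(\mu)=\ell(\mu)+\frac1\pi\iint\frac{\sigma(\nu)F_\ell(\overline\nu)}{\mu-\nu}\,d^2\nu .
\end{equation}
Write $F_0,F_1$ for the solutions with $\ell(\mu)=1$ and $\ell(\mu)=\mu$. Fix $\lambda_1=\overline\lambda$ and $\lambda_2=\lambda$, and put
\[
Q(\sigma)=\frac{F_0(\lambda_1)F_1(\lambda_2)-F_1(\lambda_1)F_0(\lambda_2)}{\lambda_2-\lambda_1}.
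\]

For $\sigma=s_-$ the homogeneous equation has only the zero solution. Indeed, a solution can be written as $f+ig$ with $f,g$ symmetric solutions, and Proposition \ref{P:inv}(a) applies to both. In this case $F_0=\psi$, and $F_1=\psi_x-m_1\psi$ with $m_1$ real. Hence $Q(s_-)=\im(\overline\psi\psi_x)/\lambda_I$, and we must prove $|Q(s_-)|\le1$.

\smallskip
{\it Step 1: data disjoint from their reflection.}
Suppose that $\sigma=i\sgn(\nu_I)\varrho$, where $\varrho\ge0$ is bounded and supported in a compact set $S$. Suppose also that $S$ is disjoint from its reflection in $\RR$ and from $\{\lambda_1,\lambda_2\}$.

The function $\mu\mapsto F_\ell(\overline\mu)$ on $S$ solves an integral equation with kernel
\[
K(\mu,\nu)=\frac{\sigma(\nu)}{\pi(\overline\mu-\nu)} .
\]
The factor $1/(\overline\mu-\nu)$ is smooth near $S\times S$. So $K$ is of trace class on $L^2(S)$, and its determinant is given by Fredholm's series. By Cauchy's determinant formula,
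\begin{equation}\label{E:gas}
\det(1-K)=\sum_{k\ge0}\frac1{k!}\int_{S^k}\prod_{i<j}\frac{|\mu_i-\mu_j|^2}{|\overline\mu_i-\mu_j|^2}\ \prod_{i=1}^k\frac{\varrho(\mu_i)\,d^2\mu_i}{2\pi|\im\mu_i|}.
\end{equation}
All integrands are nonnegative. So $\det(1-K)\ge1$, and \eqref{E:F} is uniquely solvable.

Let $q(\mu)=(\mu-\lambda_1)(\mu-\lambda_2)$ and $\widetilde K(\mu,\nu)=q(\overline\mu)K(\mu,\nu)/q(\nu)$. The series for $\det(1-\widetilde K)$ is \eqref{E:gas} with the additional factors $q(\overline\mu_i)/q(\mu_i)$. These have modulus one, because $q$ has real coefficients. Hence
\begin{equation}\label{E:detineq}
|\det(1-\widetilde K)|\le\det(1-K).
\end{equation}

Let $\ell_1,\ell_2$ be the polynomials of degree one with $\ell_b(\lambda_a)=\delta_{ab}$. Partial fractions in $\nu$ give
\[
\widetilde K(\mu,\nu)=K(\mu,\nu)-\sum_{a=1}^2\ell_a(\overline\mu)\,\frac{\sigma(\nu)}{\pi(\lambda_a-\nu)} .
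\]
This is a perturbation of rank two. Using \eqref{E:F} at $\mu=\lambda_a$, we find
\[
\frac{\det(1-\widetilde K)}{\det(1-K)}=\det\big(F_{\ell_b}(\lambda_a)\big)_{a,b=1}^2=Q(\sigma).
\]
The last equality holds because $F_\ell$ is linear in $\ell$. By \eqref{E:detineq}, $|Q(\sigma)|\le1$.

\smallskip
{\it Step 2: approximation.}
Let $S_k$ be the set of points $\nu$ in the support of $\rho$ such that
\[
k\nu_I\in\ZZ+[\tfrac18,\tfrac38],\qquad |\nu-\lambda_1|\ge1/k,\qquad |\nu-\lambda_2|\ge1/k .
\]
Step 1 applies to $\sigma_k=4s_-\mathbf 1_{S_k}$. These functions are uniformly bounded and converge weakly to $s_-$.

Let $B$ be a closed disc centred at $0$ which contains $\lambda$ and the support of $\rho$. Let $T_k$ and $T$ be the integral operators in \eqref{E:F} for $\sigma_k$ and $s_-$, acting on $C(B)$. The $T_k$ map the unit ball into one compact set, and they converge strongly to $T$.

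It follows that the solutions for $\sigma_k$ are bounded in $C(B)$. Otherwise a normalized subsequence would converge to a nonzero solution of $f=Tf$. They are therefore precompact, and each limit solves \eqref{E:F} for $s_-$. So $Q(\sigma_k)\to Q(s_-)$, and $|Q(s_-)|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trough}]
We may assume that $\rho=|s|$ is compact. For $\gamma\ge0$, let $\psi_\gamma$ be the eigenfunction of $\gamma s_-$. Put $Z_\gamma=\partial_x\psi_\gamma/\psi_\gamma$ and $b_\gamma=\frac12u_-(\gamma\rho)$. These are continuous in $\gamma$ by Proposition \ref{P:inv}, and $b_0=0$.

For $\gamma'>\gamma$, apply \eqref{E:dual} with the lower sign, with $\gamma\rho$ in place of $\rho$, and with $Z=Z_{\gamma'}$. Since $|\dbar Z_{\gamma'}|\le2\gamma'\rho\im Z_{\gamma'}$, we obtain
\[
\frac{b_\gamma-b_{\gamma'}}{\gamma'-\gamma}\le\frac4\pi\iint_\HH\rho\,|\psi_\gamma|^2\im Z_{\gamma'}\,d^2\lambda .
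\]
As $\gamma'\downarrow\gamma$, the integrand tends uniformly to $\rho\im(\overline{\psi_\gamma}\,\partial_x\psi_\gamma)$. By Proposition \ref{P:wr}, this is at most $\rho\lambda_I$. So the upper right Dini derivative of $-b_\gamma$ is at most $\frac4\pi\iint_\HH\rho\lambda_I\,d^2\lambda$. Integrating over $0\le\gamma\le1$ and using Theorem \ref{T:main}(i) yields
\[
u[s,A]\ge2b_1\ge-\frac8\pi\iint_\HH\rho\lambda_I\,d^2\lambda=-\frac4\pi\iint_\CC|\lambda_I|\,|s|\,d^2\lambda .
\]

As $\gamma\to0$, we have $m\to1$ and $m_x\to0$. So \eqref{E:us} gives
\[
\gamma^{-1}u_-(\gamma\rho)\to-\frac4\pi\iint_\CC|\lambda_I|\rho\,d^2\lambda,
\]
and the constant is optimal.
\end{proof}

\section{Scattering data in a disc}\label{S:disc}

\begin{proof}[Proof of Theorem \ref{T:disc}]
We may assume that $s$ is compact. Let $Z$ be as in Proposition \ref{P:class}, and let $b=b(Z)$. If the disc has centre $\lambda_0$, replace $Z(\lambda)$ by $Z(\lambda+\lambda_0)-\lambda_0$, which does not change $b$. Then $Z$ is holomorphic for $|\lambda|>r$. Proposition \ref{P:class} also shows that $Z(-r')\le Z(r')$ for every $r'>r$.

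Put $\zeta=\lambda+r^2/\lambda$ and $Y(\zeta)=Z(\lambda)$. The function $Y$ is symmetric, is holomorphic off $[-2r,2r]$, and maps $\HH$ into $\HH$. At infinity, $Y=\zeta-(b+r^2)/\zeta+O(\zeta^{-2})$. By the Herglotz representation,
\[
Y(\zeta)=\zeta-\int_{[-2r,2r]}\frac{d\nu(a)}{\zeta-a},
\]
where $\nu$ is a nonnegative measure of mass $b+r^2$. In particular, $b\ge-r^2$. For $\zeta>2r$, the inequality $Y(-\zeta)\le Y(\zeta)$ reads
\[
1\ge\int\frac{d\nu(a)}{\zeta^2-a^2}\ge\frac{b+r^2}{\zeta^2}.
\]
Letting $\zeta\downarrow2r$ gives $b\le3r^2$. Since $u[s,A](0)=2b$, the bounds follow.

To prove optimality, we prescribe $Z$ and recover $s$ from it. Take $0<r_1<r_2<r$ and $\varkappa\in\{0,4r_1^2\}$. Set
\[
Z_0=\zeta-\varkappa/\zeta,\qquad \zeta=\lambda+r_1^2/\lambda,\qquad|\lambda|>r_1 .
\]
Then $\im Z_0>0$ on $\HH$, $Z_0'>0$ on $\RR$, and $Z_0(-r_2)<0<Z_0(r_2)$. So there is a smooth function $h$ on $\RR$ with $h'>0$ which equals $Z_0$ outside $(-r_2,r_2)$.

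Choose a smooth radial cutoff $0\le\chi\le1$ which is supported in $|\lambda|>r_2$ and equals $1$ for $|\lambda|\ge r$. Define
\[
Z=\chi Z_0+(1-\chi)\big(h(\lambda_R)+i\lambda_Ih'(\lambda_R)\big).
\]
On the disc $|\lambda|\le r$ we have $\im Z/\lambda_I\ge c>0$. We also have $\dbar Z=O(|\lambda_I|)$ there, because the two functions being joined differ by $O(\lambda_I^2)$ on the support of $\chi$. Hence
\[
g=\frac{i\,\dbar Z}{2\im Z}
\]
is bounded, symmetric, and supported in the disc.

Put $m=\exp\mathcal Cg$ and $s=gm/\overline m$. Then $s$ is admissible and supported in the disc, and $m$ solves \eqref{E:CIE} at $\bx=0$. Moreover,
\[
\dbar(Zm)=gm(Z-2i\im Z)=s\,\overline{Zm}.
\]
Both $Zm$ and $\psi_x$ equal $\lambda+m_1+O(1/\lambda)$ at infinity. By Proposition \ref{P:inv}(a) they coincide, so $Z=\psi_x/\psi$. Now \eqref{E:asymp} gives $u_s(0)=2(\varkappa-r_1^2)$, which is $-2r_1^2$ or $6r_1^2$. Letting $r_1\uparrow r$ completes the proof.
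\end{proof}

\begin{thebibliography}{BMOT09}

\bibitem{ABF83}
Ablowitz, M. J., Bar Yaacov, D., Fokas, A. S.: On the inverse scattering transform for the Kadomtsev-Petviashvili equation. \textit{Stud. Appl. Math.} 69 (1983), 135--143.

\bibitem{ARW16}
Ardila, F., Rinc\'on, F., Williams, L.: Positroids and non-crossing partitions. \textit{Trans. Amer. Math. Soc.} 368 (2016), 337--363.

\bibitem{BT17}
Bertola, M., Tovbis, A.: Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation. \textit{Comm. Math. Phys.} 354 (2017), 525--547.

\bibitem{BMOT09}
Biondini, G., Maruno, K.-I., Oikawa, M., Tsuji, H.: Soliton interactions of the Kadomtsev-Petviashvili equation and generation of large-amplitude water waves. \textit{Stud. Appl. Math.} 122 (2009), 377--394.

\bibitem{BPPP01}
Boiti, M., Pempinelli, F., Pogrebkov, A. K., Prinari, B.: Towards an inverse scattering theory for non-decaying potentials of the heat equation. \textit{Inverse Problems} 17 (2001), 937--957.

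\bibitem{CK09}
Chakravarty, S., Kodama, Y.: Soliton solutions of the KP equation and application to shallow water waves. \textit{Stud. Appl. Math.} 123 (2009), 83--151.

\bibitem{CLM10}
Chakravarty, S., Lewkow, T., Maruno, K.-I.: On the construction of the KP line-solitons and their interactions. arXiv:0911.2290.

\bibitem{Cr55}
Crum, M. M.: Associated Sturm-Liouville systems. \textit{Quart. J. Math. Oxford} 6 (1955), 121--127.

\bibitem{DT79}
Deift, P., Trubowitz, E.: Inverse scattering on the line. \textit{Comm. Pure Appl. Math.} 32 (1979), 121--251.

\bibitem{D91}
Dickey, L. A.: \textit{Soliton equations and Hamiltonian systems.} World Scientific, 1991.

\bibitem{Ga49}
Garabedian, P. R.: Schwarz's lemma and the Szeg\H o kernel function. \textit{Trans. Amer. Math. Soc.} 67 (1949), 1--35.

\bibitem{GS96}
Gesztesy, F., Simon, B.: The xi function. \textit{Acta Math.} 176 (1996), 49--71.

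\bibitem{Gr97}
Grinevich, P. G.: Nonsingularity of the direct scattering transform for the KP II equation with a real exponentially decaying-at-infinity potential. \textit{Lett. Math. Phys.} 40 (1997), 59--73.

\bibitem{GN88}
Grinevich, P. G., Novikov, S. P.: Two-dimensional ``inverse scattering problem'' for negative energies and generalized-analytic functions. I. \textit{Funct. Anal. Appl.} 22 (1988), 19--27.

\bibitem{KP70}
Kadomtsev, B. B., Petviashvili, V. I.: On the stability of solitary waves in weakly dispersive media. \textit{Sov. Phys. Dokl.} 15 (1970), 539--541.

\bibitem{KW13}
Kodama, Y., Williams, L.: The Deodhar decomposition of the Grassmannian and the regularity of KP solitons. \textit{Adv. Math.} 244 (2013), 979--1032.

\bibitem{LS00}
Loutsenko, I., Spiridonov, V.: Soliton solutions of integrable hierarchies and Coulomb plasmas. \textit{J. Stat. Phys.} 99 (2000), 751--767.

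\bibitem{MS91}
Matveev, V. B., Salle, M. A.: \textit{Darboux transformations and solitons.} Springer, 1991.

\bibitem{Mi77}
Miles, J. W.: Resonantly interacting solitary waves. \textit{J. Fluid Mech.} 79 (1977), 171--179.

\bibitem{NRT20}
Nachman, A., Regev, I., Tataru, D.: A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey-Stewartson equation and to the inverse boundary value problem of Calder\'on. \textit{Invent. Math.} 220 (2020), 395--451.

\bibitem{P00}
Prinari, B.: On some nondecaying potentials and related Jost solutions for the heat conduction equation. \textit{Inverse Problems} 16 (2000), 589--603.

\bibitem{V62}
Vekua, I. N.: \textit{Generalized analytic functions.} Pergamon Press, 1962.

\bibitem{W87}
Wickerhauser, M. V.: Inverse scattering for the heat operator and evolutions in $2+1$ variables. \textit{Comm. Math. Phys.} 108 (1987), 67--89.

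\bibitem{Wr26a}
Wright, O. C.: Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg-de Vries equation. arXiv:2607.01348.

\bibitem{Wr26b}
Wright, O. C.: Maximal densities of finite-gap solutions of the sine-Gordon equation. arXiv:2607.03555.

\bibitem{ZM85}
Zakharov, V. E., Manakov, S. V.: Construction of higher-dimensional nonlinear integrable systems and of their solutions. \textit{Funct. Anal. Appl.} 19 (1985), 89--101.

\end{thebibliography}
\end{document}
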